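# One-loop QCD amplitudes in fewer operations than there are boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A full-colour one-loop amplitude with $n$ legs involves about $4^n/8$ scalar boxes, which limits the speed of any method based on reduction to scalar integrals. We show that the amplitude itself is cheaper. Under jet cuts of size $\delta$, and for a fixed number of quark lines, it can be evaluated to $L$ bits in $2^n\,\mathrm{poly}(n,L,1/\delta)$ operations. Nearby thresholds and double-parton-scattering singularities add only logarithmic factors. The result holds in the physical region and includes rational terms, infrared poles and top-quark loops. Its application to $t\bar t$ + jets production is discussed.

## 1 Introduction

Many LHC backgrounds contain several jets and have to be known at next-to-leading order. It is therefore important to understand how the cost of the virtual corrections grows with the number $n$ of legs.

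`HELAC-NLO` [1] combines OPP reduction [2] with colour sampling, and treats loops with up to eight propagators. Giele, Kunszt and Winter [3] removed the factorial growth of the sum over orderings by using colour-dressed unitarity. Their algorithm visits about $5^n/10$ pentagon cuts, and its measured running time grows like $7.3^n$. Recursive constructions of the numerator have brought large practical gains [4], and the cost of colour at tree level has recently been studied in [5]. However, any method that visits each scalar box needs at least $3S(n,4)\simeq4^n/8$ steps, where $S(n,k)$ is the Stirling number of the second kind. Direct numerical integration [6] avoids the boxes, but we know of no error bound for it that is uniform in $n$.

Here we give a deterministic algorithm with growth $2^n$ and prove its error bound. The amplitude is written as a linear combination of integrals of polynomials in the Feynman parameters. Each weight depends on at most one subset of the legs, so the sum over diagrams can be done first.

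Several ingredients are known: fast subset convolution [7], sector decomposition [8], the Coleman–Norton picture of pinches [9] and the double-parton-scattering (DPS) pinch [6,10]. Recovering a loop integral from expansion coefficients, shifted exponents or a complex auxiliary mass is also an established idea [11]. What we add is a representation that is uniform over all diagrams and all $n$, and the resulting bound on the cost. The result is asymptotic, and we report no implementation.

## 2 Structure of the algorithm

Consider $ab\to n-2$ partons, $n\ge4$, in SU(3) QCD with massless quarks and one quark of mass $m$. The beam partons $a,b$ are massless. We set $\hat s=1$ and write $p^2=p^+p^--p_\perp^2$, with $p_a=(1,0,0_\perp)$ and $p_b=(0,1,0_\perp)$. For a set $S$ of outgoing legs, $P_S$ is its total momentum.

With $M_i$ the external masses, we assume that for some $\delta\le1/2$ and all pairs of distinct legs, beams included,
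$$2(p_i\cdot p_j-M_iM_j)\ge\delta,\qquad \delta\le m^2\le1/\delta .\tag{1}$$
These cuts do not keep the numbers
$$m^2-\tfrac14P_S^2,\qquad \tfrac12P_{S\perp}^2\tag{2}$$
away from zero. Here $S$ is non-empty and, in the second expression, is not the whole final state. Let $0<u_0\le1$ be a lower bound on their moduli.

As in colour and helicity sampling, the external wave functions are given. They have bounded components, and the coupling is set to one.

**Main result.** *Let $f$ of the $n$ legs be fermions. The poles and the finite part of the one-loop amplitude in $d=4-2\epsilon$ dimensions can be computed with absolute error $2^{-L}$ in*
$$(3/2)^f\,2^n\,\mathrm{poly}\big(n,\,L,\,1/\delta,\,\log(1/u_0)\big)\tag{3}$$
*operations.*

The growth is thus $2^n$ for a fixed number of quark lines, and at most $3^n$ for any process. The rest of this section proves Eq. (3).

Throughout, $C$ is an absolute constant and $K$ is a fixed power of $N/\delta$, where the integer $N\ge2n+2$ is chosen at the end. Both $C$ and $K$ may increase from line to line. The small parameters $\lambda_1,r,\rho,t$ are chosen in this order, each as a sufficiently high fixed power of $\delta/N$. For a polynomial $P$, $|P|$ is the sum of the moduli of its coefficients.

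### 2.1 Parametric representation

We use Feynman gauge and the 't Hooft–Veltman scheme. A loop with $k\ge2$ propagators splits the legs into consecutive blocks $B_1,\dots,B_k$, attached through tree currents. Tadpoles and external self-energies are omitted by setting currents with $n-1$ or more legs to zero. Renormalization adds only tree-like terms.

Let $x_j$ be the momentum leaving through $B_1\cup\dots\cup B_j$, with $x_0=x_k=0$. On the simplex $U\equiv\sum_j\alpha_j=1$, put $\bar x=\sum_j\alpha_jx_j$ and
$$F=\sum_{i,j}Y_{ij}\alpha_i\alpha_j=\bar x^2+\sum_j\alpha_j(m_j^2-x_j^2),\qquad Y_{ij}=\tfrac12\big[m_i^2+m_j^2-(x_i-x_j)^2\big].$$
A diagram with numerator $\mathcal N$, of rank at most $k$, equals
$$I=\int\frac{d^d\bar q}{i\pi^{d/2}}\frac{\mathcal N(\bar q)}{\prod_j[(\bar q-x_j)^2-m_j^2+i0]}=\int d\alpha\,P\,(F-i0)^{w}\Big|_{w=w_0},\tag{4}$$
where $w_0=-n-\epsilon$ and
$$P=\sum_{l\le k/2}\frac{(-1)^{k+l}\,\Gamma(k-l-2+\epsilon)}{4^l\,l!}\,(\Box^l\mathcal N)(\bar x)\,F^{\,n+2-k+l}.$$
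The last integral in Eq. (4) is continued from $\mathrm{Re}\,w>0$. Until the final step we keep $1/8\le|\epsilon|\le3/8$.

The vertices whose blocks contain $a$ or $b$ cut the loop into one or two *arcs*. Call a pair $(i,j)$ *null* in either of two cases:

- $i=j$ and $m_i=0$;
- $i$ and $j$ are adjacent, joined by a single leg, and not both massive.

Null pairs have $Y_{ij}=0$. For distinct propagators that do not form a null pair, Eq. (1) gives the following.

**(K1)** If they lie in different arcs, then $x_i-x_j=\pm(p_a-P_S)$. This has square $-P_S^-(1-P_S^+)-P_{S\perp}^2$, so $Y_{ij}\ge\delta^2/2$.

**(K2)** If they lie in the same arc, then $x_i-x_j=\pm P_S$, whose energy is at least $\delta$. Unless both are massive, $Y_{ij}\le-\delta/2$. Here we use that $S$ contains a heavy quark when exactly one of them is massive.

The same estimates bound all tree denominators from below by $\delta^2$. There are at most $(Cn)^{Cn}$ diagrams, so
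$$\sum_{\rm diagrams}|P|\le K^n.$$

Finally, define
$$E=\sum_{(i,j)\ \text{not null}}\alpha_i\alpha_j\equiv U^2-E_0,\qquad \phi=F/E,\qquad |\phi|\le2/\delta .$$
Diagrams with $E\equiv0$ are scaleless and are dropped.

### 2.2 Moments

Only one step has exponential cost. It is the computation of the *moments*
$$\sum_{\rm diagrams}\int d\alpha\;P\,F^lE^j,\qquad l\ge0,\quad j\ge1,\tag{5}$$
for polynomially bounded $l$ and $j$.

For every $S$ we also need two kinds of *marked* moments. In these the sum is restricted, after a suitable choice of propagator $0$, to loops of the following types:

- **Threshold:** $S=B_1\cup\dots\cup B_p$, and propagators $0,p$ are massive.
- **DPS:** $B_1=\{a\}$, $S=B_2\cup\dots\cup B_p$, $B_{p+1}=\{b\}$, and propagators $0,1,p,p+1$ are massless. Both $S$ and the rest of the final state contain at least two legs.

Their integrands contain an additional given polynomial in the two or four marked parameters.

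*All these moments can be computed within the bound (3).*

**Numerators.** We take the loop momentum in five dimensions and the spin algebra in $D_s=6$ and $8$ dimensions. On each quark line we take a normalized trace over the extra spinor indices. The one-loop numerator is then linear in $D_s$, so these two values determine it at $D_s=d$ [12].

The sum of numerators is therefore a combination of boundedly many traces of products of vertex and propagator matrices. These matrices have bounded size and carry flavour, spin and explicit colour indices. We sum over ordered partitions with weight $1/(2k)$, or with weight $1/2$ when the marking fixes propagator $0$.

**Generating function.** The integrand of Eq. (5) is a polynomial in the six quantities
$$X=\Big(\bar x,\ \sum_j\alpha_j(m_j^2-x_j^2),\ E_0\Big).$$
Its coefficients are linear in those of $\mathcal N$, and otherwise depend on the diagram only through $k$. For a monomial of degree $h$ in $\alpha$, the simplex integral equals the integral over $\alpha\ge0$ with weight $e^{-U}/(h+k-1)!$. So it suffices to compute, for each $k$,
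$$\sum_{\rm diagrams}\mathcal N(\bar q)\int_{\alpha\ge0}d^k\alpha\;e^{-U+\kappa\cdot X}$$
as a polynomial in $\bar q$ and a truncated power series in $\kappa$. Integration simply replaces $\alpha_j^h$ by $h!$.

**Recursion.** The exponential factorizes over propagators and vertices, because $E_0$ couples only neighbours. Let $W_j(A)$ be the product of the first $j$ vertices and propagators, summed over ordered partitions of $A$, with $\alpha_1,\dots,\alpha_{j-1}$ integrated out. Then
$$W_j(A)=\int d\alpha_{j-1}\,e^{-\alpha_{j-1}}\sum_{\emptyset\ne B\subseteq A}W_{j-1}(A\setminus B)\,V(B)\,\Pi(A),\tag{6}$$
where $V$ and $\Pi$ are the vertex and propagator factors. The parameter $\alpha_0$ is integrated only when the trace is closed. All entries are polynomials of polynomial degree in a bounded number of variables.

The vertex is at most linear in the momentum of $A\setminus B$. Hence Eq. (6) consists of boundedly many subset convolutions $\sum_{B\subseteq A}g(A\setminus B)g'(B)$. On $n$ elements, such a convolution can be evaluated for all $A$ in $O(n^22^n)$ ring operations [7].

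Fermion signs depend only on the field types and on how the $f$ fermion legs are split. We sum over these $3^f$ splittings explicitly and convolve over the $n-f$ gluons. The tree currents, and the pairs of currents entering four-gluon vertices, are obtained in the same way in order of increasing size. The total cost is $3^f2^{n-f}$ times a polynomial.

For the marked moments we run Eq. (6) from propagator $0$ in both directions, leaving the marked parameters unintegrated. For each $S$ we then join one forward entry to one backward entry, through the vertex $\{b\}$ in the DPS case. This has polynomial cost per subset.

### 2.3 Soft and collinear singularities

Regard a function $g$ on the simplex as homogeneous of degree zero, and define
$$\langle g\rangle_w=\int d\alpha\;g\,E^w .$$
We continue this in $w$, and show how to compute it from moments when $g$ is a polynomial.

**Sectors.** Relabel so that $\alpha_1\ge\dots\ge\alpha_k$, and set $\alpha_1=1$, $\alpha_{j+1}=y_1\cdots y_j$.

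A propagator forms a null pair with at most itself and its two neighbours. So the first index $j$ for which $(1,j)$ is not null satisfies $j\le4$, and $\alpha_j$ divides every monomial of $E$ that contains an index $\ge j$. The remaining monomials are among $\alpha_2^2,\alpha_2\alpha_3,\alpha_3^2$, each of which divides the next. If no such $j$ exists, then $k\le3$ and only these monomials occur.

Thus at most two monomials compete, and their ratio has exponents $0,\pm1$ in $y_1,y_2,y_3$. Cut the octant of the variables $-\log y_i$, $i\le3$, along the plane where the two are equal, and triangulate without adding rays. Each ray is spanned by a unit vector or by a sum of two unit vectors.

Introducing one variable per ray gives $O(k!)$ unit cubes, on each of which
$$E=y^{\nu}e(y),\qquad F=y^\nu\tilde F(y),\qquad 1\le e\le k^2,\qquad1\le U\le k .$$
Here $e$ and $\tilde F$ are polynomials, $\nu_i\in\{0,1,2\}$, and at most three $\nu_i$ are non-zero. In particular, $\phi$ is analytic and bounded by $K$ in a complex $1/K$-neighbourhood of each closed cube.

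Each cube contributes a constant times
$$\int dy\;y^{\nu w+\nu'}\,e(y)^w\,U^{-k-2w}\,g,$$
with integers $\nu'_i\ge0$. Integration by parts in the three singular variables continues this to all $w$. The poles lie at $w=-\frac12,-1,-\frac32,\dots$ and have order at most three.

Let $\|g\|_h$ be the largest derivative of order at most $h$ on the cubes. For $\sigma\ge n$ and $-\sigma-\frac12\le\mathrm{Re}\,w\le1$, at distance at least $1/8$ from the poles, we obtain
$$|\langle g\rangle_w|\le\big[\sigma(1+|w|)\big]^{C\sigma}\,\|g\|_{C\sigma}.\tag{7}$$

**Interpolation.** Let $Q$ be a polynomial, and let $w_1$ be at distance at least $1/8$ from the poles. Take an even $\sigma\ge\max(n,\deg Q,2|w_1|)$. The function
$$\Phi(w)=\langle Q\rangle_w\prod_{j=1}^{2\sigma}(2w+j)^3$$
is holomorphic for $\mathrm{Re}\,w>-\sigma-\frac12$. By Eq. (7), and because $E\le1$ on the simplex, it is bounded by $|Q|[\sigma(1+|w|)]^{C\sigma}$ for $\mathrm{Re}\,w\ge-\sigma-\frac14$.

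Interpolate $\Phi$ by a polynomial at $w=1,\dots,M$, with $M>C\sigma+2$. Up to orientation, Hermite's formula gives the error at $w_1$ as
$$\frac1{2\pi i}\int_{\mathrm{Re}\,w=-\sigma-1/4}\frac{\Phi(w)\,dw}{w-w_1}\prod_{j=1}^M\frac{w_1-j}{w-j}.$$
The first $C\sigma+2$ denominators compensate the growth of $\Phi$, at the price of a factor $\sigma^{C\sigma}$. Moreover,
$$\prod_{j=1}^M\frac{j+\sigma/2}{j+\sigma}\le\Big(\frac\sigma M\Big)^{\sigma/2}.$$
The error is therefore at most $|Q|\sigma^{C\sigma}M^{-\sigma/2}$. Taking for $M$ a large fixed power of $\sigma$ gives
$$\langle Q\rangle_{w_1}=\sum_{j=1}^M c_j\int d\alpha\;Q\,E^j+O\big(2^{-\sigma}|Q|\big).\tag{8}$$
The explicit weights $c_j$ do not depend on the diagram.

### 2.4 Thresholds and double parton scattering

Since $(F-i0)^w=E^w(\phi-i0)^w$, it remains to treat the zeros of $\phi$. We need to know where $\phi$ and all the derivatives $\theta_j=\alpha_j\partial_j\phi$ are small together.

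To each marking $c$ of Section 2.2 we attach a number $u_c$ and a chart. Below, $l$ runs over the unmarked propagators.

For a threshold with massive propagators $i,j$, take
$$\alpha_{i,j}=\tfrac12\pm\xi,\qquad\alpha_l=\beta_l,\qquad u_c=m^2-\tfrac14P_S^2,\qquad Q_c=P_S^2\,\xi^2 .$$
For DPS, take $0\le z\le1$ and
$$\alpha_0=z(P_S^+-\xi),\quad\alpha_1=z-\alpha_0,\quad\alpha_{p+1}=(1-z)(P_S^-+\eta),\quad\alpha_p=1-z-\alpha_{p+1},$$
$$\alpha_l=z(1-z)\beta_l,\qquad u_c=\tfrac12P_{S\perp}^2,\qquad Q_c=\tfrac12\xi\eta .$$
In the DPS chart $z(1-z)$ divides both $E$ and $F$. At $\beta=0$ one has $E=2z(1-z)$ and $F=z(1-z)(P_{S\perp}^2+\xi\eta)$. In both charts, therefore,
$$\phi=u_c+Q_c+\sum_l\beta_l\,C_l ,\tag{9}$$
where the $C_l$ are rational functions with denominators at least one.

We call $\xi,\eta,\beta$ the *transverse coordinates*, and the set on which they vanish the *critical set* of $c$. On it, $C_l$ equals $\partial_lF-u_c\partial_lE$ for a threshold and half of that for DPS. We prove two statements.

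**(G1)** *If $|u_c|\le\lambda_1$, then $|C_l|\ge\lambda_1$ on the critical set.*

**(G2)** *Given $r$, one can choose $\rho$ with the following property. Every interior point with $|\phi|,|\theta|\le3\rho$ lies in a chart in which $|u_c|$ and all its transverse coordinates are at most $r/2$ in modulus.*

**On-shell propagators.** For a small parameter $\lambda$, write $X\approx X'$ if $|X-X'|\le K\lambda^{1/C}$. Call $X$ *sizeable* if $|X|\ge1/K$. We use only a bounded number of such estimates. So if $\lambda$ is a high enough power of $\delta/N$, no sizeable quantity is $\approx0$.

On the simplex put $v_j=x_j-\bar x$. Then
$$\partial_jF=m_j^2-v_j^2+F.\tag{10}$$
Call $j$ *on shell* if $v_j^2\approx m_j^2$, and assign it to the future or past *sheet* according to the sign of $v_j^0$. Shifting its energy by an amount $\approx0$ puts $v_j$ exactly on that sheet.

For two on-shell propagators, $Y_{ij}\approx v_i\cdot v_j$. Up to terms $\approx0$, this is at least $m_im_j$ on equal sheets and at most $-m_im_j$ on opposite sheets. Four rules for on-shell propagators follow.

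(a) Two on opposite sheets and in different arcs are massless and joined by a beam leg. This follows from (K1).

(b) Two distinct ones on the same sheet and in the same arc form a null pair. If they are not both massive, this follows from (K2). If both were massive, $Y_{ij}\le m^2$ would force $v_i\approx v_j$, whereas their energies differ by at least $\delta$.

(c) If a massive $i$ and a massless $l$ form a null pair, then $v_i\cdot v_l\approx0$ and hence $v_l\approx0$. We call such an $l$ *soft*. By (K1) and (K2), it forms a null pair with every on-shell propagator.

(d) If two massive ones lie on opposite sheets, any third one is soft. Indeed, all three lie in one arc by (a). The third shares a sheet with one of the first two, so (b) and (c) apply.

We also need one fact that does not depend on being on shell.

(e) Suppose a propagator forms null pairs with both propagators of a threshold. Then $S$ consists of two heavy quarks, and $u_c\le-\delta/4$.

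**Proof of (G1).** Let $|u_c|\le\lambda/4$. On the critical set, $F$ and its derivatives in the marked parameters are $O(u_c)$, so the marked propagators are on shell. Suppose that $|\partial_lF|\le\lambda$ for an unmarked $l$. Then $l$ is also on shell.

For a threshold, $Y_{ij}\approx-m^2$, so $i$ and $j$ lie on opposite sheets. Now (d), (c) and (e) give $u_c\le-\delta/4$, a contradiction.

For DPS, (b) shows that each arc has marked propagators on both sheets. By (a), $l$ is then adjacent to a beam leg. So $l$ is marked, again a contradiction.

Hence $|\partial_lF|>\lambda$. Since $|\partial_lE|\le2$, (G1) holds with $\lambda_1=\lambda/4$.

**Proof of (G2).** Now take $\lambda=3\rho$. Put $\pi_{ij}=\alpha_i\alpha_j/E$ for pairs that are not null, and $\pi_{ij}=0$ otherwise. Then $\sum_{i,j}\pi_{ij}=1$ and $\theta_j=2\sum_i\pi_{ij}(Y_{ij}-\phi)$. Therefore
$$\Big|\sum_i\pi_{ij}Y_{ij}\Big|\le2\lambda\qquad\text{for all }j.\tag{11}$$

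Let $H$ be the set of $j$ such that $\pi_{ij}\ge\sqrt\lambda$ for some $i$. For these $j$,
$$|\partial_jF|\le4\lambda E/\alpha_j\le4\sqrt\lambda .$$
All members of $H$ are thus on shell, and by (c) none is soft. Pairs not contained in $H$ have $\pi_{ij}\approx0$.

Split $H=H_+\cup H_-$ by sheets. Let $\Sigma_{++},\Sigma_{+-},\Sigma_{--}$ be the corresponding sums of $\pi_{ij}Y_{ij}$. Within each sum the $Y_{ij}$ are sizeable and have the same sign, so at least one sum is sizeable. Equation (11) gives
$$\Sigma_{++}\approx-\Sigma_{+-}\approx\Sigma_{--},$$
so all three are sizeable. In particular, each of $H_+$ and $H_-$ contains a pair that is not null.

*Case 1: $H$ lies in one arc.* By (b), these pairs are $(i,i)$ and $(j,j)$, with $i$ and $j$ massive and on opposite sheets. By (d), $H=\{i,j\}$. Equation (11) becomes
$$m^2\pi_{ii}\approx-Y_{ij}\pi_{ij}\approx m^2\pi_{jj}.$$
Since $\pi_{ij}^2=\pi_{ii}\pi_{jj}$, all three weights are $\approx1/4$. Hence $\xi\approx0$ and $u_c=(m^2+Y_{ij})/2\approx0$.

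By (e), each other $l$ fails to be null with $i$ or with $j$, say with $i$. Then $\alpha_l/\alpha_i=\pi_{il}/\pi_{ii}\approx0$, so $\beta_l\approx0$.

*Case 2: $H$ meets both arcs.* Then it has two members that differ in both arc and sheet. Say they are a future one in the first arc and a past one in the second.

By (a), all future members in the first arc are massless, and by (b) all pairs among them are null. So there is also a future member in the second arc. In the same way there is a past member in the first.

By (a), every member of $H$ is now massless and adjacent to a beam leg. Thus $H=\{0,1,p,p+1\}$, and its two sheets are $\{1,p+1\}$ and $\{0,p\}$. The weights $\pi_{1,p+1}$ and $\pi_{0p}$ are sizeable. Equation (11) for $j=1$ and $j=0$ then shows that $(1,p)$ and $(0,p+1)$ are not null. So this is a DPS marking.

In its chart, the same two equations read
$$2u_c+P_S^+\eta\approx0,\qquad 2u_c+(P_S^+-1)\eta\approx0 .$$
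Hence $\eta\approx0$ and $u_c\approx0$. The equations for $j=p,p+1$ give $\xi\approx0$.

An unmarked $l$ cannot be adjacent to both $p$ and $p+1$. So $\alpha_l/z$ is at most one of $\pi_{lp}/\pi_{0p}$ and $\pi_{l,p+1}/\pi_{1,p+1}$, and is $\approx0$. The same holds for $\alpha_l/(1-z)$, and the sum of the two is $\beta_l$.

In both cases (G2) follows by choosing $\rho$ with $K(3\rho)^{1/C}\le r/2$.

### 2.5 Expansion near the critical sets

Let $\omega(\phi)$ be a smooth cutoff equal to one for $|\phi|\le2\rho$ and to zero for $|\phi|\ge3\rho$. Let $w$ lie in the rectangle $-n-1\le\mathrm{Re}\,w\le\frac12$, $|\mathrm{Im}\,w|\le1$, at distance at least $1/8$ from $\frac12\mathbb Z$.

*For every polynomial $P$ of degree $O(N)$ and all $\tau>0$,*
$$\big\langle P\,\omega\,e^{-i\tau\phi}\big\rangle_w=\sum_{c:\,|u_c|\le r/2}e^{-i\tau u_c}\sum_{j=1}^{2N-1}\gamma_{c,j}\,\tau^{-j/2}+O\big(|P|K^N\tau^{-N}\big).\tag{12}$$
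*The $\gamma_{c,j}$ are linear in $P$, holomorphic in $w$ and bounded by $|P|K^N$. They vanish if $P$ vanishes to order $2N$ on the critical set of $c$.*

To prove this, take a second cutoff $\chi(|\theta|^2)$, equal to one for $|\theta|\le\rho$ and to zero for $|\theta|\ge2\rho$. We build both cutoffs from $e^{-1/x}$, so that their $h$-th derivatives are at most $K^hh!^2$. We take only $O(N)$ derivatives in total, so all factorials and Leibniz sums are absorbed in $K^N$. It suffices to treat $\tau\ge1$, since for $\tau\le1$ every term in Eq. (12) is within the error.

**Away from the critical sets.** On the support of $1-\chi$, the vector field
$$\mathcal V=|\theta|^{-2}\sum_j\theta_j\,\alpha_j\partial_j$$
satisfies $\mathcal V\phi=1$. It is tangent to the faces of the simplex, so integration by parts gives no boundary terms for $\mathrm{Re}\,w>0$. Its adjoint is
$$\mathcal V^\dagger g=-\sum_j\Big[\alpha_j\partial_j+1+w\frac{\alpha_j\partial_jE}{E}-(k+2w)\frac{\alpha_j}U\Big]\frac{\theta_j\,g}{|\theta|^2}.$$
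On each cube, $\alpha_j\partial_j$ is a linear combination of the $y_i\partial/\partial y_i$. The coefficients above have $h$-th derivatives bounded by $K^{h+1}$ for $h=O(N)$.

Integrate by parts $N+C(n+1)$ times and then continue in $w$. Equation (7) with $\sigma=n+1$ loses at most a factor $\tau^{C(n+1)}$. This part is therefore $O(|P|K^N\tau^{-N})$.

**Near the critical sets.** By (G2), $\omega\chi$ is supported in the charts of radius $r/2$. For small $r$, the charts of radius $r$ are disjoint. The fields $\alpha_j\partial_j$ are polynomial in the chart coordinates, so $\omega\chi$ obeys the same derivative bounds there.

Change variables to $\beta_l'=\beta_l|C_l|$. By (G1), the Jacobian is a diagonal matrix with entries at least $\lambda_1$, plus $O(Kr)$. For small $r$ the map therefore has an analytic inverse, with $h$-th derivatives bounded by $K^{h+1}$. It preserves the orthant, and the phase becomes
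$$u_c+Q_c+\sum_l\pm\beta'_l .$$

In the DPS chart the measure is $[z(1-z)]^{w+k-3}$ times an analytic factor. The phase no longer depends on $z$. We can thus integrate over $z$ first and continue in $w$ by $O(n)$ integrations by parts, with no loss of powers of $\tau$.

In both charts we are left with a compactly supported function $G(\xi,\eta,\beta')$, whose derivatives of order $O(N)$ are bounded by $|P|K^N$. For each $\beta'_l$ in turn, apply
$$\int_0^\infty e^{\mp i\tau\beta'}G\,d\beta'=\sum_{j<h}\frac{G^{(j)}(0)}{(\pm i\tau)^{j+1}}+\frac1{(\pm i\tau)^h}\int_0^\infty e^{\mp i\tau\beta'}G^{(h)}\,d\beta',$$
stopping whenever the total power $\tau^{-N}$ is reached. This produces at most $C^N$ terms.

The remaining integral has the non-degenerate quadratic phase $Q_c$, whose inverse is bounded by $K$. We expand it in the usual way, by taking the Fourier transform of $G$ and applying Taylor's formula to the transformed Gaussian [13]. This again uses $O(N)$ derivatives.

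Every retained term contains fewer than $2N$ transverse derivatives, evaluated on the critical set. This proves Eq. (12).

### 2.6 Assembling the amplitude

**Separating the critical sets.** Let
$$\Theta(x)=1-e^{-x}\sum_{j\le N}\frac{x^j}{j!},\qquad 0\le\Theta(x)\le\min(1,x^{N+1}).$$
For non-integer $w$ with $0<\mathrm{Re}\,w<N+1$,
$$R_w(u)\equiv\int_0^\infty\frac{d\tau}{\tau^{w+1}}\,\Theta(t\tau)\,e^{-i\tau u}=\Gamma(-w)(iu+0)^w-T_w(u),\tag{13}$$
$$T_w(u)=\sum_{j=0}^N\frac{t^j}{j!}\,\Gamma(j-w)\,(t+iu)^{w-j}.$$
The right-hand side of Eq. (13) defines $R_w$ for other $w$. For $|u|\ge4t$, $R_w$ is the tail of a convergent binomial series. Hence, for the values of $w$ used below,
$$|R_w(u)|\le K^Nt^{N+1}|u|^{\mathrm{Re}\,w-N-1}.\tag{14}$$
This bound also holds for complex $u$ near the real axis. Estimating Eq. (13) directly when $|u|\le4t$, we find for every $c$ and $j<2N$ that
$$|R_{w_0+j/2}(u_c)|\le K^N\,t^{j/2}\,(t\,u_0)^{-n-1}.\tag{15}$$

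For $0<\mathrm{Re}\,w<\frac12$, write
$$\Gamma(-w)\,e^{i\pi w/2}(\phi-i0)^w=T_w(\phi)+(1-\omega)R_w(\phi)+\omega R_w(\phi),$$
multiply by $P$, and apply $\langle\cdot\rangle_w$. In the last term insert Eqs. (13) and (12). The integral of the remainder converges throughout the rectangle and is $O(|P|K^Nt^{N+\mathrm{Re}\,w})$. The identity therefore continues to $w=w_0$.

By Eqs. (14) and (7), the middle term and all terms with $|u_c|>\rho$ are $O(|P|K^Nt^{N+1})$. We obtain
$$\Gamma(-w_0)e^{i\pi w_0/2}\,I=\big\langle P\,T_{w_0}(\phi)\big\rangle_{w_0}+\sum_{|u_c|\le\rho}\ \sum_{j=1}^{2N-1}\gamma_{c,j}\,R_{w_0+j/2}(u_c)+O\big(|P|K^Nt^{N-n-1}\big).\tag{16}$$

**Extracting the coefficients.** One diagram may be close to many thresholds at once, so the critical sets have to be isolated from each other.

Let $h_c=4\alpha_i\alpha_j$ for a threshold, and let $h_c$ be the sum of the four marked parameters for DPS. On the simplex, $h_c$ equals one on its own critical set and zero on all others. Put
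$$\psi_c=\int_0^{h_c}x^{2N}(1-x)^{2N}dx\Big/\int_0^1x^{2N}(1-x)^{2N}dx .$$
This polynomial has degree $O(N)$ and $|\psi_c|\le C^N$. Replacing $P$ by $P\psi_c$ in Eq. (12) leaves the coefficients of $c$ unchanged and removes all the others.

For $|u_c|\le\rho$, integrate that equation against $t'^{N+1}\tau^Ne^{-t'\tau+i\tau u_c}/N!$. On the support of $1-\omega$ we have $|\phi-u_c|\ge\rho$, so $\omega$ can then be dropped within the error. This gives
$$\Big\langle P\psi_c\Big[\frac{t'}{t'+i(\phi-u_c)}\Big]^{N+1}\Big\rangle_{w_0}=\sum_{j=1}^{2N-1}\frac{\Gamma(N+1-j/2)}{N!}\,\gamma_{c,j}\,t'^{\,j/2}+O\big(|P|K^Nt'^N\big).\tag{17}$$

Take $t'=l^2t$ for $l=1,\dots,2N-1$. The matrix $(l^j)$ has an inverse bounded by $K^N$. So Eq. (17) determines $\gamma_{c,j}t^{j/2}$ with error $|P|K^Nt^N$.

Insert these values in Eq. (16), use Eq. (15), and sum over diagrams. The total error is at most
$$K^Nt^{N-n-1}u_0^{-n-1},$$
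with $K$ independent of $t$. For $t=1/(4K^2)$ this is at most $2^{-N}u_0^{-n-1}$. It is therefore enough to take
$$N=L+(n+1)\big(2+\log_2(1/u_0)\big)+O(1).$$

**Reduction to moments.** The brackets in Eqs. (16) and (17) contain $\phi$ only through powers of $\zeta=t'+i(\phi-u)$. Here $u$ is $0$ or $u_c$, $t\le t'\le1$, and the exponents have size $O(N)$.

For $\phi$ within $t/2$ of its real range, $\mathrm{Re}\,\zeta\ge t/2$ and $|\zeta|\le6/\delta$. With $\Lambda=72/(\delta^2t)$ it follows that
$$|1-\zeta/\Lambda|^2\le1-t/(2\Lambda).$$
The binomial series about $\zeta=\Lambda$ thus reaches any accuracy $2^{-\mathrm{poly}}$ at polynomial order. By Cauchy's estimates, the same holds for the derivatives that enter Eq. (7).

Each bracket now becomes a combination of terms
$$\langle P\psi\,\phi^l\rangle_{w_0}=\langle P\psi F^l\rangle_{w_0-l},\qquad\psi=1\ \text{or}\ \psi_c ,$$
and Eq. (8) reduces these to moments. All weights are the same for all diagrams, apart from their dependence on $u_c$. By Eq. (2), $u_c$ is fixed by $S$ and the type of marking. Hence the sum over diagrams is a combination of the moments of Section 2.2, with $2^n\,\mathrm{poly}$ explicit weights.

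**Expansion in $\epsilon$.** Replacing $1/8$ by any smaller positive number changes only the constants above. The amplitude is therefore holomorphic for $0<|\epsilon|<\frac12$. By Eq. (16), it is bounded by $2^{\mathrm{poly}}$ on the circles $|\epsilon|=1/8$ and $3/8$. The trapezoidal rule with $J$ points on $|\epsilon|=1/4$ then gives each fixed Laurent coefficient with error $2^{\mathrm{poly}}(2/3)^J$. Polynomially many points suffice.

Finally, the computation has polynomial depth, and all intermediate values and inverse divisors are bounded by $2^{\mathrm{poly}}$. A polynomial number of working digits therefore controls the rounding errors. This completes the proof of Eq. (3).

## 3 Application to the LHC: $t\bar t$ + jets

Consider the process studied in [1], now with any number of jets. Require $p_T\ge p_{\rm cut}$ and $\Delta R\ge R$ for the jets. With dimensions restored,
$$2p_i\cdot p_j\ge\frac4{\pi^2}R^2p_{\rm cut}^2,\qquad 2p_{a,b}\cdot p_j\ge p_{\rm cut}^2,$$
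$$2p_{a,b}\cdot p_t\ge m_t^2,\qquad 2p_t\cdot p_j\ge\frac{p_{\rm cut}\,m_t^2}{\sqrt{\hat s}}.$$
Equation (1) then holds with
$$\delta=\frac1{\hat s}\min\Big\{\frac4{\pi^2}R^2p_{\rm cut}^2,\ \ p_{\rm cut}^2,\ \ \frac{p_{\rm cut}\,m_t^2}{\sqrt{\hat s}},\ \ m_{t\bar t}^2-4m_t^2\Big\}.$$

The last entry is the distance to the Coulomb singularity of the external top pair. It is the only one not controlled by the jet cuts, and it enters the cost polynomially.

No cut is needed on sums of jet momenta. A group of jets may have an invariant mass exponentially close to $2m_t$, or an exponentially small total transverse momentum, and the cost changes only by a polynomial factor.

Table 1 compares the approaches when $L$, $1/\delta$ and $\log(1/u_0)$ grow at most polynomially with $n$.

**Table 1.** Growth with the number of legs for $gg\to t\bar t$ + gluons. The last three rows refer to one colour and helicity assignment.

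| Method | Quantity counted | Growth |
|---|---|---|
| Full colour sum in [1] | colour connections | $(n-1)!$ |
| Colour-dressed unitarity [3] | pentagon cuts | $5^n/10$ |
| Any method visiting each box | boxes | $4^n/8$ |
| This work | all operations | $2^n\,\mathrm{poly}(n)$ |

## 4 Outlook

The number of scalar integrals is not a lower bound on the cost of evaluating a one-loop amplitude. For a fixed number of quark lines, the exponential factor in Eq. (3) is the square root of that in the number of boxes. It is also smaller than the $3^n$ of the standard colour-dressed recursion at tree level.

We have not optimized the polynomial in Eq. (3). Its degree is large, and we do not expect the present construction to compete with OPP reduction at the multiplicities now used at the LHC. The bound concerns one amplitude at one phase-space point, so it does not address the variance of colour sampling or of the phase-space integration. We also do not claim that the base 2 is optimal.

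Natural next steps are to lower the polynomial degree and to make the dependence on $\delta$ logarithmic.
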